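\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Mor}{\operatorname{\mathsf{Mor}}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\con}{\mathrm{con}}

\title{Constant odd terms and $N$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 18G35}

\begin{document}

\begin{abstract}
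We give a short proof of the theorem of Iyama, Kato and Miyachi that, for any additive category $\B$, the homotopy category $\K_N(\B)$ of $N$-complexes is triangle equivalent to the ordinary homotopy category $\K(\Mor^{\sm}_{N-1}(\B))$ of sequences of split monomorphisms. First, we identify $N$-complexes with the ordinary complexes of sequences whose odd terms are constant. Second, we make the odd terms of a complex constant by a single pushout. Finally, we deduce the equivalence, together with its bounded versions, from the universal property of this pushout.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Differentials whose $N$-th power vanishes first appeared in work of Mayer \cite{Ma}, and their homological algebra was developed by Kapranov \cite{Ka} and Dubois-Violette \cite{DV}. Iyama, Kato and Miyachi showed that the $N$-complexes of an additive category $\B$ have a triangulated homotopy category $\K_N(\B)$ \cite{IKM1}, and compared it with ordinary complexes over the following category. Throughout, $N\ge2$.

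\begin{defn}\label{def:mor}
Let $\M=\Mor_{N-1}(\B)$ be the category of sequences
\[
A=(A_1\xrightarrow{\alpha}A_2\xrightarrow{\alpha}\cdots\xrightarrow{\alpha}A_{N-1})
\]
in $\B$, with commutative ladders as morphisms. Let $\PP=\Mor^{\sm}_{N-1}(\B)$ be the full subcategory of those $A$ in which every $\alpha$ is a split monomorphism. We call $A$ \emph{constant} if every $\alpha$ is an identity.
\end{defn}

The equivalence $\K(\PP)\simeq\K_N(\B)$ for arbitrary $\B$ is \cite[Theorem 6.8]{IKM2}. Its proof builds a functor from iterated cones and limits, constructs a $2N$-gon of recollements on each side, checks that the functor respects them, and ends with an induction on $N$. Earlier, the bounded and bounded above cases were obtained in \cite{IKM1} when $\B$ has coproducts and enough compact objects. For projective modules over a ring, Bahiraei, Hafezi and Nematbakhsh \cite{BHN} defined a functor in the opposite direction and proved it fully faithful by matrix computations. The analogue for derived categories of algebras follows from tilting theory \cite{IKM1,GHJS}.

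In this article we place both kinds of complexes inside the one category $\C(\M)$, where they are related by an adjunction. The proof needs no recollements, no limits, no induction on $N$ and no formula for the cone of a morphism of $N$-complexes. It uses nothing from \cite{IKM2}, and the polygons of that paper are not discussed here.

In Section \ref{sec:mor}, we collect three elementary properties of $\M$. In Section \ref{sec:emb}, we make the observation on which the proof rests.

\begin{prop}[Proposition \ref{prop:emb}]
The category $\C_N(\B)$ of $N$-complexes is isomorphic to the full subcategory of $\C(\M)$ formed by the complexes whose odd terms are constant.
\end{prop}

Each $A\in\PP$ has a universal embedding into a constant object. Pushing out a complex $X$ of $\PP$ along these embeddings in odd degrees therefore gives an $N$-complex $FX$. In Section \ref{sec:equiv}, we show that $F$ is the desired equivalence.

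\begin{thm}[Theorem \ref{thm:main}]
For every additive category $\B$ and $\sharp=\text{nothing},-,+,\mathrm{b}$, the functor $F$ induces a triangle equivalence
\[
\K^{\sharp}(\Mor^{\sm}_{N-1}(\B))\simeq\K^{\sharp}_N(\B).
\]
\end{thm}

Several ingredients are borrowed. The components of the embedding are the usual contractions of an $N$-complex to ordinary complexes; see \cite{Ka}, \cite[Section 5]{IKM2} and \cite[Section 2.1]{FS}. It is remarked in \cite[Section 4.1]{GHJS} that these contractions describe the derived category of $N$-complexes. The terms of $FX$ are, up to indexing, those found in \cite[Lemma 6.6]{IKM2}. Lemma \ref{lem:mor}(3) is the standard resolution of a quiver representation. What we have not found in the literature is the description of $\C_N(\B)$ above, the description of $F$ as a left adjoint, and the resulting proof. The general facts on exact categories that we use are stated in the Appendix.

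\section{Projective and constant objects of $\Mor_{N-1}(\B)$}\label{sec:mor}

A sequence in $\B$ is \emph{split exact} if it is isomorphic to $0\to B\to B\oplus B'\to B'\to0$. As in \cite[Lemma 6.1]{IKM2}, a \emph{split monomorphism} is the first morphism of such a sequence. Asking only for a left inverse leads to the same theorem, by Proposition \ref{prop:retr}.

We regard $\M$ as an exact category whose conflations are the sequences which are split exact at each position $r=1,\dots,N-1$. For $B\in\B$, put
\[
E_r(B)=(0\to\cdots\to0\to B=\cdots=B),
\]
with the first $B$ at position $r$. The constant objects are the objects $U(B):=E_1(B)$. There are natural isomorphisms
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom_\M(E_r(B),A)&\simeq\Hom_\B(B,A_r),\\
\Hom_\M(A,U(B))&\simeq\Hom_\B(A_{N-1},B).
\end{aligned}
\end{equation}
Let $u_A\colon A\to U(A_{N-1})$ be the morphism which is the identity at position $N-1$.

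\begin{lem}\label{lem:mor}
The following hold.
\begin{enumerate}
\item Every object of $\PP$ is projective in $\M$.
\item Every morphism from $A\in\M$ to a constant object factors uniquely through $u_A$. If $A\in\PP$, then $u_A$ is an inflation.
\item There are additive functors $P,Q\colon\M\to\PP$ and a natural conflation
\[
0\to Q(A)\xrightarrow{\varphi}P(A)\xrightarrow{\pi}A\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) A choice of complements shows that an object of $\PP$ is a finite direct sum of objects $E_r(B)$. These are projective by \eqref{eq:adj}.

(2) The first assertion is the second isomorphism in \eqref{eq:adj}. The components of $u_A$ are composites of the morphisms $\alpha$, which gives the second assertion.

(3) Put $P(A)=\bigoplus_{r=1}^{N-1}E_r(A_r)$ and $Q(A)=\bigoplus_{r=1}^{N-2}E_{r+1}(A_r)$. At position $k$, define
\[
\bigoplus_{r<k}A_r\xrightarrow{\ \varphi_k\ }\bigoplus_{r\le k}A_r\xrightarrow{\ \pi_k\ }A_k
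\]
on the summand $A_r$ by $(1,-\alpha)\colon A_r\to A_r\oplus A_{r+1}$ and by $\alpha^{k-r}\colon A_r\to A_k$, respectively. These are morphisms of $\M$, natural in $A$, and $\pi\varphi=0$. Together, $\varphi_k$ and the inclusion of the last summand $A_k$ form a unitriangular automorphism of the middle term. Since $\pi_k$ is the identity on that summand, the sequence is split exact.
\end{proof}

\section{Embedding of $\C_N(\B)$ and its left adjoint}\label{sec:emb}

An \emph{$N$-complex} is a sequence $\cdots\xrightarrow{d}Y^j\xrightarrow{d}Y^{j+1}\xrightarrow{d}\cdots$ in $\B$ with $d^{\{N\}}=0$, where $d^{\{r\}}$ denotes a composite of $r$ consecutive differentials. The conflations of $\C_N(\B)$ are the degreewise split exact sequences. The conflations of $\C(\M)$ are the sequences which are conflations of $\M$ in each degree. On $\C(\PP)$ they are the usual degreewise split sequences, by Lemma \ref{lem:mor}(1).

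To an $N$-complex $Y$ we attach the complex $\widetilde Y$ of $\M$ with terms
\[
\widetilde Y^{2i-1}=U(Y^{iN}),\qquad
\widetilde Y^{2i}=(Y^{iN+1}\xrightarrow{d}\cdots\xrightarrow{d}Y^{iN+N-1}),
\]
whose differential at position $r$ is
\begin{equation}\label{eq:contr}
\cdots\to Y^{iN}\xrightarrow{d^{\{r\}}}Y^{iN+r}\xrightarrow{d^{\{N-r\}}}Y^{(i+1)N}\xrightarrow{d^{\{r\}}}Y^{(i+1)N+r}\to\cdots .
\end{equation}
For $N=3$, the terms of $\widetilde Y$ are the columns of
\[
\xymatrix@R=1.5em{
\cdots\ar[r]&Y^0\ar[r]^{d}\ar@{=}[d]&Y^1\ar[r]^{d^{\{2\}}}\ar[d]^{d}&Y^3\ar[r]^{d}\ar@{=}[d]&Y^4\ar[r]\ar[d]^{d}&\cdots\\
\cdots\ar[r]&Y^0\ar[r]_{d^{\{2\}}}&Y^2\ar[r]_{d}&Y^3\ar[r]_{d^{\{2\}}}&Y^5\ar[r]&\cdots .
}
\]

\begin{prop}\label{prop:emb}
The functor $Y\mapsto\widetilde Y$ is an isomorphism from $\C_N(\B)$ onto the full subcategory of $\C(\M)$ formed by the complexes whose odd terms are constant. It preserves and reflects conflations, boundedness above and boundedness below.
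\end{prop}

\begin{proof}
By \eqref{eq:adj}, to give morphisms $U(B)\to A\to U(B')$ is to give a sequence
\[
B\to A_1\xrightarrow{\alpha}\cdots\xrightarrow{\alpha}A_{N-1}\to B'.
\]
Hence concatenation identifies $\Z$-indexed sequences in $\M$ having constant odd terms with $\Z$-indexed sequences in $\B$. It identifies the commutative ladders between them in the same way. The composites of two consecutive morphisms in \eqref{eq:contr} are the morphisms $d^{\{N\}}$ starting at $Y^{iN}$ and at $Y^{iN+r}$. As $i$ and $r$ vary, every starting degree occurs. So the sequence in $\M$ is a complex if and only if the sequence in $\B$ is an $N$-complex. The last assertion is immediate from the definition of $\widetilde Y$.
\end{proof}

From now on we identify $Y$ with $\widetilde Y$, and $Y^j\in\M$ denotes a term of $\widetilde Y$. This identifies categories of complexes only: $\K_N(\B)$ is still formed with homotopies of $N$-complexes.

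For a family $A=(A^j)_{j\in\Z}$ of objects of $\M$, let $D(A)$ be the contractible complex with $D(A)^j=A^j\oplus A^{j-1}$ and differential $(a,b)\mapsto(0,a)$. Then
\begin{equation}\label{eq:disc}
\Hom_{\C(\M)}(D(A),X)\simeq\prod_{j\in\Z}\Hom_\M(A^j,X^j)\qquad(X\in\C(\M)).
\end{equation}

\begin{defn}\label{def:F}
Let $\X$ be the full subcategory of $\C(\M)$ formed by the complexes whose odd terms lie in $\PP$. It contains both $\C(\PP)$ and $\C_N(\B)$. For $X\in\X$, let $X^{\odd}$ and $X^{\con}$ be the families which vanish for even $j$ and are $X^j$ and $U(X^j_{N-1})$, respectively, for odd $j$. We define $FX$ by the pushout
\begin{equation}\label{eq:push}
\vcenter{\xymatrix{
D(X^{\odd})\ar[r]^{D(u)}\ar[d]_{\varepsilon}&D(X^{\con})\ar[d]\\
X\ar[r]^{\eta_X}&FX
}}
\end{equation}
in $\C(\M)$, where $\varepsilon$ corresponds under \eqref{eq:disc} to the identities of the odd terms. The pushout exists because $D(u)$ is an inflation by Lemma \ref{lem:mor}(2), and it is computed degreewise. In an odd degree $j$ the morphism $\varepsilon$ is the identity, so we may take $(FX)^j=U(X^j_{N-1})$. Thus $FX$ is an $N$-complex.
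\end{defn}

\begin{prop}\label{prop:F}
The following hold for $X\in\X$.
\begin{enumerate}
\item For every $N$-complex $Y$, composition with $\eta_X$ is a bijection
\[
\Hom_{\C_N(\B)}(FX,Y)\to\Hom_{\C(\M)}(X,Y).
\]
Hence $F\colon\X\to\C_N(\B)$ is left adjoint to the inclusion, and $FY\simeq Y$.
\item The morphism $\eta_X$ is an inflation whose cokernel is contractible in $\C(\M)$.
\item The functor $F$ sends conflations of $\C(\M)$ with terms in $\X$ to conflations.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The odd terms of $Y$ are constant, so $\Hom(D(u),Y)$ is bijective by \eqref{eq:disc} and Lemma \ref{lem:mor}(2). Since \eqref{eq:push} is a pushout, $\Hom(\eta_X,Y)$ is bijective too.

(2) As a pushout of $D(u)$, the morphism $\eta_X$ is an inflation with cokernel $D(\Cok u)$.

(3) The square \eqref{eq:push} gives a conflation
\[
0\to D(X^{\odd})\to X\oplus D(X^{\con})\to FX\to0,
\]
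natural in $X$. Its first two terms, as functors of $X$, preserve conflations. So does the third, by the $3\times3$ lemma (Proposition \ref{prop:exact}).
\end{proof}

\section{Equivalence of $\K(\Mor^{\sm}_{N-1}(\B))$ and $\K_N(\B)$}\label{sec:equiv}

We first carry the adjunction over to homotopy categories.

\begin{lem}\label{lem:htp}
The functor $F$ induces a triangle functor $\underline F\colon\K(\PP)\to\K_N(\B)$. For $X\in\C(\PP)$ and $Y\in\C_N(\B)$, composition with $\eta_X$ induces a bijection
\[
\Hom_{\K_N(\B)}(FX,Y)\to\Hom_{\K(\M)}(X,Y).
\]
\end{lem}

\begin{proof}
Put $I=D((X^{j+1})_{j\in\Z})\in\C(\PP)$, and let $\iota\colon X\to I$ be the inflation with components $(d,1)\colon X^j\to X^{j+1}\oplus X^j$. By \eqref{eq:disc}, a morphism from $X$ in $\C(\M)$ is null-homotopic if and only if it factors through $\iota$. Proposition \ref{prop:F}(1) and \eqref{eq:disc} give
\[
\Hom_{\C_N(\B)}(FI,Y)\simeq\prod_{j\in\Z}\Hom_\M(X^{j+1},Y^j),
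\]
which is exact in $Y$ by Lemma \ref{lem:mor}(1). Hence $FI$ is projective-injective in $\C_N(\B)$. If $X$ is projective-injective in $\C(\PP)$, then it is a retract of $I$, so $FX$ is projective-injective. Since $F$ is exact, it induces a triangle functor (Proposition \ref{prop:frob}).

Moreover, $F\iota\colon FX\to FI$ is an inflation into an injective object. So $f\colon FX\to Y$ vanishes in $\K_N(\B)$ if and only if it factors through $F\iota$. By adjunction, this happens if and only if $f\eta_X$ factors through $\iota$, that is, vanishes in $\K(\M)$. The bijection of Proposition \ref{prop:F}(1) therefore passes to homotopy classes.
\end{proof}

For $\sharp=-,+,\mathrm{b}$, we write $\K^\sharp$ and $\K^\sharp_N$ for the full triangulated subcategories of objects which are bounded above, bounded below and bounded, respectively.

\begin{thm}\label{thm:main}
For every additive category $\B$ and $\sharp=\text{nothing},-,+,\mathrm{b}$, the functor $\underline F$ gives a triangle equivalence
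\[
\K^{\sharp}(\Mor^{\sm}_{N-1}(\B))\simeq\K^{\sharp}_N(\B).
\]
\end{thm}

\begin{proof}
\emph{Step 1. $\underline F$ is fully faithful.}

Let $X,X'\in\C(\PP)$. By Proposition \ref{prop:F}(2) there is a conflation $0\to X'\to FX'\to Z\to0$ with $Z$ contractible. The terms of $X$ are projective in $\M$, so we obtain an exact sequence of Hom complexes
\[
0\to\Hom^\bullet_\M(X,X')\to\Hom^\bullet_\M(X,FX')\to\Hom^\bullet_\M(X,Z)\to0,
\]
the last of which is acyclic. Hence $f\mapsto\eta_{X'}f$ is a bijection from $\Hom_{\K(\PP)}(X,X')$ to $\Hom_{\K(\M)}(X,FX')$. As $\eta_{X'}f=(Ff)\eta_X$, this bijection is the composite
\[
\Hom_{\K(\PP)}(X,X')\xrightarrow{\ \underline F\ }\Hom_{\K_N(\B)}(FX,FX')\longrightarrow\Hom_{\K(\M)}(X,FX').
\]
The second map is bijective by Lemma \ref{lem:htp}, and so the first is.

\smallskip\noindent
\emph{Step 2. $\underline F$ is dense.}

Let $Y$ be an $N$-complex. Applying Lemma \ref{lem:mor}(3) to each term, we get a conflation
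\[
0\to Q(Y)\xrightarrow{\varphi}P(Y)\to Y\to0
\]
in $\C(\M)$ with $Q(Y),P(Y)\in\C(\PP)$. All three complexes lie in $\X$. By Proposition \ref{prop:F}(1) and (3), applying $F$ gives a conflation of $N$-complexes
\[
0\to FQ(Y)\xrightarrow{F\varphi}FP(Y)\to Y\to0.
\]
Thus $Y$ is a cone of $\underline F\varphi$ in $\K_N(\B)$. Since $\underline F$ is a triangle functor, $Y\simeq\underline F(\operatorname{Cone}\varphi)$, where $\operatorname{Cone}\varphi\in\C(\PP)$ is the ordinary mapping cone.

\smallskip\noindent
\emph{Step 3. The bounded cases.}

By \eqref{eq:push}, $(FX)^j=0$ whenever $X^j=X^{j-1}=0$. So $\underline F$ sends $\K^\sharp(\PP)$ into $\K^\sharp_N(\B)$, and this restriction is fully faithful by Step 1. The complexes $P(Y)$ and $Q(Y)$ vanish in every degree in which $Y$ does. So $\operatorname{Cone}\varphi$ lies in $\K^\sharp(\PP)$ if $Y$ lies in $\K^\sharp_N(\B)$, and the restriction is dense by Step 2.
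\end{proof}

\section{Appendix}\label{sec:app}

We state the standard facts used above, and then treat the other possible meaning of a split monomorphism.

\begin{prop}[{\cite[Proposition 2.12, Corollary 3.6]{Bu}}]\label{prop:exact}
The following hold in an exact category.
\begin{enumerate}
\item The pushout $B'\to W$ of an inflation $A\to B$ along a morphism $A\to B'$ is an inflation with the same cokernel. The pushout square gives a conflation $0\to A\to B'\oplus B\to W\to0$.
\item If the three columns and the first two rows of a commutative $3\times3$ diagram are conflations, then so is the third row.
\end{enumerate}
\end{prop}

A morphism of $N$-complexes is \emph{null-homotopic} if it equals $\sum_{a+b=N-1}d^{\{a\}}s\,d^{\{b\}}$ for some graded morphism $s$ of degree $1-N$. The category $\K_N(\B)$ is the quotient of $\C_N(\B)$ by these morphisms.

\begin{prop}\label{prop:frob}
The following hold.
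\begin{enumerate}
\item \textup{(\cite[Section I.2]{Ha}, \cite{Ke})} The stable category of a Frobenius category is triangulated, and each conflation $0\to X\to Y\to Z\to0$ extends to a triangle $X\to Y\to Z\to\Sigma X$. An exact functor between Frobenius categories which preserves projective-injective objects induces a triangle functor between the stable categories.
\item \textup{(\cite[Section 2]{IKM1})} For an additive category $\mathcal A$, the degreewise split sequences make $\C_N(\mathcal A)$ a Frobenius category with stable category $\K_N(\mathcal A)$. This defines the triangulation of $\K_N(\mathcal A)$, and for $N=2$ it is the usual one on $\K(\mathcal A)$.
\end{enumerate}
\end{prop}

Let $\PP'\subset\M$ consist of the sequences in which every $\alpha$ has a left inverse. It equals $\PP$ if $\B$ is weakly idempotent complete. In general, the next result shows that Theorem \ref{thm:main} also holds with $\PP'$ in place of $\PP$.

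\begin{prop}\label{prop:retr}
For $\sharp=\text{nothing},-,+,\mathrm{b}$, the inclusion $\K^\sharp(\PP)\to\K^\sharp(\PP')$ is a triangle equivalence.
\end{prop}

\begin{proof}
Only density needs proof. Let $A\in\PP'$, and let $\rho_k$ be a left inverse of $\alpha\colon A_k\to A_{k+1}$. Put $s_1=1$ and
\[
s_{k+1}=(s_k\rho_k,\ 1-\alpha\rho_k)\colon A_{k+1}\to P(A)_k\oplus A_{k+1}=P(A)_{k+1}.
\]
Then $s_{k+1}\alpha=(s_k,0)$, and inductively $\pi_{k+1}s_{k+1}=\alpha\pi_ks_k\rho_k+1-\alpha\rho_k=1$. So $s$ splits the conflation of Lemma \ref{lem:mor}(3), and $A\oplus Q(A)\simeq P(A)$ lies in $\PP$.

Now let $X\in\K^\sharp(\PP')$. It is homotopy equivalent to $X\oplus D((Q(X^j))_{j\in\Z})$. This complex satisfies the same boundedness condition, and its terms $X^j\oplus Q(X^j)\oplus Q(X^{j-1})$ lie in $\PP$.
\end{proof}

\end{document}
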